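# The Average Run Length of an Online Detector for High-Dimensional Covariance Structure: A Correction with a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Li (2019) proposed a moving-window stopping rule for detecting a change in a high-dimensional covariance matrix. Their main theorem is an asymptotic formula for its average run length (ARL). We show that the theorem is false as stated. For independent data with Student $t$ entries the ARL is infinite, and for bounded data it can be asymptotically $2(\pi^2-9)/3\approx0.58$ times the claimed value. We then prove a corrected theorem for the same model, allowing temporal dependence and assuming only four moments. The correction changes a constant, conditions on the training sample and limits the growth of the threshold. Examples show that a change of each kind is needed. The proof rests on a blocking inequality and a smooth comparison with a Gaussian vector.

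*Keywords:* Average run length, change-point detection, high-dimensional data.

## 1. Introduction

An online change-point procedure inspects observations as they arrive and raises an alarm once their distribution appears to have changed. The subject grew out of industrial inspection (Page 1954; Lorden 1971). Its usual calibration device is the average run length (ARL), the expected time to a false alarm.

Analytic approximations to the ARL are known in many settings. Siegmund and Venkatraman (1995) treat a single stream, Xie and Siegmund (2013) treat parallel streams, and Chen (2019) treats nearest-neighbor statistics. For the covariance matrices of dependent $p$-dimensional observations, Li and Li (2019), henceforth LL, introduced a stopping time $T$ with window length $H$ and threshold $a$. Their Theorem 1 asserts that, as $p,H,a\to\infty$ with $H=o(e^{a^2/2})$,
$$
\mathrm E(T)\sim \mathcal A(H,a):=H+\int_H^\infty \exp\{-2e^{g(t/H,a)}\}\,dt, \tag{1.1}
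$$
where $g(Q,a)=2\log Q+\frac12\log\log Q+\log(4/\sqrt\pi)-a\sqrt{2\log Q}$. We refer throughout to the arXiv text and have not compared the later journal version. We know of no other proof or correction of (1.1).

**The assertion (1.1) is false, so it cannot be proved at full strength.** This paper does three things instead. First, it gives counterexamples that satisfy all the hypotheses of LL. Second, it proves a corrected formula for their model under an additional growth condition. Third, it shortens the route to such a formula. LL pass through a martingale central limit theorem, tightness, a Gumbel limit and the integration of that limit. We need none of these steps, because an elementary inequality reduces the ARL to the probability of an alarm within a few windows. The only result we quote from extreme value theory is the tail asymptotic of Pickands (1969), which also underlies the Gumbel limit quoted by LL.

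The ingredients have precedents. Blocking for $m$-dependent extremes goes back to Watson (1954); see also Janson (1984). Lindeberg replacement for polynomials appears in Rotar' (1979), and interpolation with a soft maximum in Chatterjee (2005). The closest comparison result is that of Koike (2019), who bounds absolute errors for maxima of Gaussian quadratic forms. We need relative errors, such as Wu, Guo and Zhou (2026) obtain for self-normalized sums. We get them from a test function that dominates its own derivatives. Our infinite-ARL example adapts the classical fact that the waiting time for a record has infinite mean (Chandler 1952). Mei (2008) exhibits infinite ARLs caused by a latent parameter, and conditioning on the training sample is standard in process control (Does, Goedhart and Woodall 2020).

Section 2 recalls the procedure and Section 3 states the results. Section 4 discusses the simulations of LL, and Section 5 concludes. All proofs are in the Appendix.

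## 2. Methodology

### 2.1 Modeling spatial and temporal dependence

Unless stated otherwise, there is no change point. Following LL, we take the mean to be zero and assume that, for each $n$,
$$
X_i=\Gamma_iZ,\qquad i=1,\dots,n. \tag{2.1}
$$
Here $Z$ is a finite vector of independent variables $z_m$ with mean $0$, variance $1$ and fourth moment $3+\beta$. The numbers $\beta$ and $M$ below are fixed.

**(C1).** The sequence $\{X_i\}$ is $M$-dependent, and $C(h)=\Gamma_i\Gamma_{i+h}^T$ does not depend on $i$.

Write $\Sigma=C(0)$, $s=\|\Sigma\|_F$ and $\varepsilon=\|\Sigma\|/s$, where $\|\cdot\|$ is the operator norm. Condition (C2) of LL is a family of trace conditions. Its lag-zero member, $\mathrm{tr}(\Sigma^4)=o\{\mathrm{tr}^2(\Sigma^2)\}$, is equivalent to $\varepsilon\to0$, and it is the whole of (C2) when $M=0$. We use the following quantitative condition in place of (C2).

**(C3).** $H,a\to\infty$, with $a=O(H^r)$ for some $r<1/3$, and $\varepsilon\le H^{-7}e^{-a^2}$.

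This is compatible with $H=o(e^{a^2/2})$. For example, take $\Sigma=I_p$, $a=\log H$ and $p\ge e^{9a^2}$.

### 2.2 Test statistic

For $1\le i<j\le H$, let
$$
A_t(i,j)=\begin{cases}
(H-t-M)/(t-M-1), & j\le t,\\
(t-M)/(H-t-M-1), & t<i,\\
-(t-M)(H-t-M)/\{t(H-t)-M(M+1)/2\}, & i\le t<j.
\end{cases}
$$
Put $W(i,j)=\sum_{t=M+2}^{H-M-2}A_t(i,j)$ if $1\le i$ and $i+M<j\le H$. Put $W(i,j)=0$ for all other integer pairs. Counting each pair once, the statistic of LL is
$$
J_n=\frac2{H^2}\sum_{i,j}W(i,j)\,(X_{n-H+i}^TX_{n-H+j})^2 .
$$
For each $t$, the three cases contribute $\frac12$, $\frac12$ and $-1$ times $(t-M)(H-t-M)$ to the total weight. Hence $\sum_{i,j}W(i,j)=0$.

For $h=(h_1,h_2)\in\{-M,\dots,M\}^2$, let $\nu_h=\mathrm{tr}\{C(h_1)C(h_2)\}$. The normalizing variance is
$$
\sigma^2=\frac8{H^4}\sum_h\nu_h^2\sum_{i,j}W(i,j)W(i-h_1,j+h_2). \tag{2.2}
$$

### 2.3 Stopping rule

The first $n_0\ge H$ observations form a training sample. The estimator $\hat\sigma^2$ replaces $\nu_h$ in (2.2) by the average $\hat\nu_h$ of
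$$
U_{ij}=X_{j+h_2}^TX_i\,X_{i+h_1}^TX_j .
$$
The average is over training indices for which $\{i,i+h_1\}$ and $\{j,j+h_2\}$ are more than $M$ apart. This is the separation that makes $\hat\nu_h$ unbiased, as LL require. The stopping rule and its known-variance version are
$$
T=\inf\{k\ge1:|J_{n_0+k}|>a\hat\sigma\},\qquad T^\circ(b)=\inf\{k\ge1:|J_{n_0+k}|>b\sigma\}.
$$
Let $\mathcal F_n$ be generated by $X_1,\dots,X_n$, and write $\mathcal F=\mathcal F_{n_0}$.

## 3. Asymptotic Results

### 3.1 Average run length

Let $\phi$ be the standard normal density, and set
$$
\theta=a\phi(a),\qquad \kappa=\frac6{\pi^2-9}\approx6.90 .
$$
We first evaluate the expression in (1.1).

**Proposition 1.** *As $a\to\infty$, $\mathcal A(H,a)\sim H/(8\theta)$.*

The next theorem is the corrected form of (1.1).

**Theorem 1.** *Assume (2.1), (C1), (C3) and $n_0\ge H$. Then*
$$
\mathrm E(T\mid\mathcal F)=\frac{H}{2\kappa\theta}\{1+o_P(1)\}=\frac{2(\pi^2-9)}3\,\mathcal A(H,a)\{1+o_P(1)\}.
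$$
*Moreover, $\mathrm E\{T^\circ(b)\}\sim H/(2\kappa\theta)$ whenever $b=a+o(1/a)$.*

**Remark 3.1.** LL take the limiting correlation of statistics $tH$ steps apart to be $(1-t)^4=1-4t+o(t)$. Lemmas 2 and 3 show that it is $1-\kappa t+o(t)$. This accounts for the factor $4/\kappa=2(\pi^2-9)/3$.

### 3.2 Training sample

The conditioning in Theorem 1 cannot be removed. A rare outlier in the training sample inflates $\hat\sigma$ enough to make the unconditional mean infinite.

**Theorem 2.** *Let $M=0$, and let all entries of all $X_i$ be independent standardized $t_5$ variables. Then $\mathrm E(T)=\infty$ for every $p\ge1$, $a>0$ and $n_0>H\ge4$.*

These data satisfy (2.1) with $\beta=6$, (C1) and (C2). Thus no choice of growth rates makes (1.1) valid for the model of LL.

**Remark 3.2.** The proof also applies when the observations after time $n_0$ are multiplied by $2$. The finite bound on the expected detection delay in Theorem 2 of LL therefore fails as well.

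### 3.3 The constant and the growth of the threshold

Neither bounded data nor a known variance restores (1.1).

**Proposition 2.** *Let $M=0$, let the entries of the $X_i$ be independent, and let $p,H,a\to\infty$ with $H=o(e^{a^2/2})$.*

*(a) Suppose the entries are uniform on $\{-1,1\}$, $p$ and $H$ are even, and (C3) holds. If $n_0\to\infty$ fast enough, then $\mathrm E(T)/\mathcal A(H,a)\to2(\pi^2-9)/3$.*

*(b) Suppose the entries are standardized $t_5$ and $a^2\ge7\log p$. Then $\mathrm E\{T^\circ(a)\}/\mathcal A(H,a)\to0$.*

For $\Sigma=I_p$ and $H=o(e^{a^2/2})$, the bound on $\varepsilon$ in (C3) holds when $a^2\le(\log p)/9$. By part (b), this restriction on $a^2$ has the right order. We do not claim that the exponents in (C3) are optimal.

## 4. Simulation Studies Revisited

We report no new simulations. For $H=100$ and $a=3.58$, LL obtain $\mathcal A=5038$. Their Monte Carlo ARLs for $M=0$ are $5118$, $5799$ and $6570$ at $p=200$, $400$ and $1000$.

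At these values $H/(2\kappa\theta)\approx3080$, but the effect of discrete time, which vanishes under (C3), is still large. The usual overshoot correction (Siegmund 1985) multiplies the ARL by about $\exp\{0.583\,a\sqrt{2\kappa/H}\}\approx2.17$ and gives roughly $6700$. This heuristic suggests that the wrong constant and the omitted correction partly cancel in (1.1). It also warns against calibrating short windows with the leading term alone. The proofs do not use it.

## 5. Conclusion

The ARL formula of LL fails under its stated hypotheses. Under (C3), the ARL given the training sample is asymptotically $(\pi^2-9)H/\{12a\phi(a)\}$, for every fixed $M$ and with only four moments. We leave open the weakest growth conditions and a rigorous finite-window correction.

## 6. Appendix: Technical Details

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and positive constants $c$, may depend on $M$, $\beta$, the bound $a=O(H^r)$ and the fixed integer $K$ below.

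### 6.1 Proof of Proposition 1

Substitute $Q=t/H=x/(8\theta)$ and put $u=\sqrt{2\log Q}$. Since $u^2-au=(u^2-a^2)/2+(u-a)^2/2$,
$$
2e^{g(Q,a)}=8u\phi(a)Q\,e^{(u-a)^2/2}=x\,(u/a)\,e^{(u-a)^2/2}.
$$
For fixed $x>0$ we have $u-a\to0$, so this tends to $x$. For large $a$ it is at least $x/2$ for all $x\ge1$. Dominated convergence gives $8\theta\mathcal A/H\to\int_0^\infty e^{-x}dx=1$. ∎

### 6.2 Proof of Theorem 1

We use Dudley's entropy bound and four other classical results.

* *Pickands* (Leadbetter, Lindgren and Rootzén 1983, Theorem 12.2.9). Let $V$ be a continuous, centered, stationary Gaussian process with covariance $\rho(t)=1-\kappa|t|+o(t)$ and $\rho(t)<1$ for $t\ne0$. For fixed $K$, $\mathrm P(\sup_{[0,K]}V>b)\sim\kappa Kb\phi(b)$ as $b\to\infty$.
* *Borell–TIS* (Adler and Taylor 2007). The supremum of a bounded, centered Gaussian process with variances at most $v$ exceeds its mean by $x>0$ with probability at most $e^{-x^2/(2v)}$.
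* *Hanson–Wright* (Rudelson and Vershynin 2013). For a standard normal vector $G$, $\mathrm P(|G^TBG-\mathrm{tr}B|>x)\le2\exp\{-c\min(x^2/\|B\|_F^2,\,x/\|B\|)\}$.
* *Darmois–Skitovich* (Kagan, Linnik and Rao 1973). If two linear forms in finitely many independent variables are independent, then every variable with a nonzero coefficient in both is normal.

Expanding moments in (2.1) gives $\mathrm E(v^TZ)^4\lesssim|v|^4$ and $\mathrm{Var}(Z^TBZ)\lesssim\|B\|_F^2$. Conditioning on $X_j$ then yields
$$
\mathrm E(X_i^TX_j)^4\lesssim\mathrm E(X_j^T\Sigma X_j)^2\lesssim s^4,\qquad |i-j|>M. \tag{6.1}
$$
By Cauchy–Schwarz, $\|C(h_1)\|_F\le s$ and $|\nu_h|\le s^2=\nu_{(0,0)}$.

The first lemma reduces the ARL to a block probability. Put $D=H+M$ and, for an integer $L\ge1$,
$$
E_n=\Big\{\max_{n<k\le n+L}|J_k|>b\sigma\Big\}.
$$

**Lemma 1.** *If $0<q_-\le\mathrm P(E_n)\le q_+$ for all $n\ge n_0$, then $T^\circ=T^\circ(b)$ satisfies*
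$$
\frac{L\,\mathrm P(T^\circ>D\mid\mathcal F)}{q_+}-L\le\mathrm E(T^\circ\mid\mathcal F)\le\frac{L+D}{q_-}.
$$

*Proof.* The event $E_{n+D}$ is independent of $\mathcal F_n$. Hence $\mathrm P\{T^\circ>j(L+D)\mid\mathcal F\}\le(1-q_-)^j$, which gives the upper bound and shows that $T^\circ<\infty$.

If $D+jL<T^\circ\le D+(j+1)L$, then $T^\circ>jL$ and $E_{n_0+jL+D}$ occurs. Summing over $j\ge0$,
$$
\mathrm P(T^\circ>D\mid\mathcal F)\le q_+\sum_{j\ge0}\mathrm P(T^\circ>jL\mid\mathcal F)\le q_+\{1+\mathrm E(T^\circ\mid\mathcal F)/L\}.\qquad∎
$$

Next we identify the limit of the weights. Let
$$
w(x,y)=-1-\log y-\log(1-x)\quad\text{for }0<x<y<1,
$$
and let $w=0$ elsewhere. This is the kernel of the Anderson–Darling statistic. Put
$$
\rho(t)=\kappa\iint w(x,y)\,w(x+t,y+t)\,dx\,dy,\qquad \delta=H^{-2/3}\log^2H .
$$

**Lemma 2.** *We have $|W(i,j)|\lesssim H\log H$. Uniformly over integers $k$, over $|h_1|,|h_2|\le M$ and over $|t-k/H|\le1/H$,*
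$$
H^{-4}\sum_{i,j}W(i,j)W(i+k-h_1,j+k+h_2)=\rho(t)/\kappa+O(\delta).
$$

*Proof.* Let $j-i>M$. The number $A_t(i,j)+1$ equals $(H-2M-1)/(t-M-1)$ for $t\ge j$, and $(H-2M-1)/(H-t-M-1)$ for $t<i$. Otherwise it is $O\{1/t+1/(H-t)\}$. Summing over $t$,
$$
\frac{W(i,j)}H=-1+\log\frac Hj+\log\frac H{H+1-i}+O\Big(\frac{\log H}H+\frac1j+\frac1{H+1-i}\Big). \tag{6.2}
$$
This proves the first claim.

Let $w_H(x,y)=W(\lceil Hx\rceil,\lceil Hy\rceil)/H$, and let $\tilde w_H$ be any translate of $w_H$ by at most $(M+1)/H$ in each coordinate. The points within $10(M+1)/H$ of the boundary of the triangle $\{0<x<y<1\}$ have area $O(1/H)$. They contribute $O(H^{-1}\log^{3/2}H)$ to $\iint|\tilde w_H-w|^{3/2}$. At the remaining points outside the triangle, both functions vanish. At the remaining points inside it, (6.2) gives
$$
|\tilde w_H-w|\lesssim H^{-1}\{\log H+1/y+1/(1-x)\}.
$$
Both $1/y$ and $1/(1-x)$ belong to $L^{3/2}$ of the triangle. Therefore $\|\tilde w_H-w\|_{3/2}\lesssim H^{-2/3}\log H$.

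The left side in the lemma is the inner product of $w_H$ with its translate by $(k-h_1,k+h_2)/H$. Replace the two factors in turn by $w$ and its translate by $(t,t)$. Hölder's inequality bounds the error by $O(\delta)$, because $\|w_H\|_3\lesssim\log H$ and $\|w\|_3<\infty$. ∎

Call a sequence $b$ *admissible* if $b=a+o(1/a)$. Then $b\phi(b)\sim\theta$ and $e^{-b^2/2}=o(\theta)$. Fix an integer $K\ge2$ and put $N=KH^2$.

**Lemma 3.** *We have $\rho(t)=1-\kappa|t|+o(t)$. Let $V$ be a centered stationary Gaussian process with covariance $\rho$, and let $\mathbf V=(V(k/H^2))_{k=1}^N$. For admissible $b$,*
$$
\mathrm P(\|\mathbf V\|_\infty>b)\sim2\kappa K\theta .
$$

*Proof.* Over the triangle, the integrals of $1$, $\log y$, $\log^2y$ and $\log y\log(1-x)$ are $\frac12$, $-\frac14$, $\frac14$ and $\frac{\pi^2}{12}-\frac34$. With the symmetry $(x,y)\mapsto(1-y,1-x)$, these give $\|w\|_2^2=(\pi^2-9)/6=1/\kappa$. Thus $\rho(0)=1$ and
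$$
1-\rho(t)=\tfrac\kappa2\|w-w_t\|_2^2,\qquad w_t(x,y)=w(x-t,y-t).
$$
Let $t\downarrow0$. There are two strips that lie in only one of the two triangles. Each contributes $t\int_0^1(1+\log y)^2dy+o(t)=t+o(t)$ to the squared norm. On the overlap $t<x<y<1$,
$$
|w-w_t|\le\log\{1+t/(y-t)\}+\log\{1+t/(1-x)\}.
$$
Since $\log(1+z)\lesssim z^{3/4}$, the overlap contributes at most $4\int_0^1u\log^2(1+t/u)\,du=O(t^{3/2})$. This proves the expansion, and in particular $V$ has a continuous version.

For $t\ne0$, the supports of $w$ and $w_t$ differ, so $|\rho(t)|<1$. Pickands' theorem therefore applies to $V$ and $-V$. The variances of $V(t)-V(t')$ on $[0,K]^2$ are bounded away from $4$. By Borell–TIS, the probability that both $V$ and $-V$ exceed $b$ on $[0,K]$ is $o(\theta)$. Hence $\mathrm P(\sup_{[0,K]}|V|>b)\sim2\kappa K\theta$.

Finally, the increments of $V$ over distances at most $H^{-2}$ have variance $O(H^{-2})$. By Dudley's bound, their supremum on $[0,K]$ has mean $O(H^{-1}\sqrt{\log H})$. It thus exceeds $H^{-1/2}$ with probability at most $e^{-cH}=o(\theta)$. Since $b+H^{-1/2}$ is also admissible, the asymptotic holds on the grid. ∎

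Lemmas 2 and 3 give
$$
\sigma^2=8\{\kappa^{-1}+O(\delta)\}\sum_h\nu_h^2\asymp s^4. \tag{6.3}
$$
The next lemma transfers Lemma 3 to the data.

**Lemma 4.** *If $L=KH$ and $b$ is admissible, then $\mathrm P(E_n)\sim2\kappa K\theta$ uniformly in $n\ge n_0$.*

*Proof.* Let $\mathbf Y=(J_{n+\lceil k/H\rceil}/\sigma)_{k=1}^N$, so that $E_n=\{\|\mathbf Y\|_\infty>b\}$. None of the bounds below depends on $n$.

*Step 1: a smooth indicator.* Put $\lambda=a\log^2H$ and $\eta=\lambda^{-1}\log(2N)=o(1/a)$. For $y\in\mathbb R^N$, define
$$
S_b(y)=\sum_{k=1}^N\{e^{\lambda(y_k-b)}+e^{\lambda(-y_k-b)}\},\qquad f_b=\frac{S_b}{1+S_b}.
$$
Differentiation gives
$$
\sum_{k_1,\dots,k_j}|\partial_{k_1}\cdots\partial_{k_j}f_b|\lesssim\lambda^jf_b,\qquad j=1,2,3. \tag{6.4}
$$
If $\|y\|_\infty>b$, then $S_{b-\eta}\ge2N$. Otherwise $S_{b+\eta}\le1$, and so $f_{b+2\eta}\le S_{b+\eta}/(2N)\le f_{b+\eta}/N$. Consequently,
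$$
f_{b+2\eta}-N^{-1}f_{b+\eta}\le\mathbf 1\{\|y\|_\infty>b\}\le(1+N^{-1})f_{b-\eta}. \tag{6.5}
$$
As $0<b\le\lambda$, we also have $f_b\le S_b^{b/\lambda}\le\sum_{k,\pm}e^{b(\pm y_k-b)}$. Thus $N^{-1}\mathrm Ef_b(\mathbf V)\le2e^{-b^2/2}=o(\theta)$.

Shifts by $\eta$ preserve admissibility. Lemma 3 and (6.5) therefore give $\mathrm Ef_b(\mathbf V)\sim2\kappa K\theta$ for every admissible $b$. By (6.5) again, it suffices to show that
$$
\mathrm Ef_b(\mathbf Y)=\{1+o(1)\}\mathrm Ef_b(\mathbf V)+o(\theta). \tag{6.6}
$$

We use one identity twice. Let $Q_k=G^TB_kG-\mathrm{tr}B_k$, where $G$ is standard normal and the $B_k$ are symmetric. Let $\zeta$ be an independent centered Gaussian vector, and put $Q^t=\sqrt t\,Q+\sqrt{1-t}\,\zeta$. Gaussian integration by parts gives $\mathrm E\{Q_k\varphi(Q)\}=\sum_l\mathrm E\{2G^TB_kB_lG\,\partial_l\varphi(Q)\}$. Hence, for smooth $F$ with bounded derivatives,
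$$
\frac d{dt}\mathrm EF(Q^t)=\frac12\sum_{k,l}\mathrm E\big[\partial_k\partial_lF(Q^t)\{2G^TB_kB_lG-\mathrm E(\zeta_k\zeta_l)\}\big]. \tag{6.7}
$$

*Step 2: making the inner products Gaussian.* Let $u=(i,j)$ run over the $d=O(H^2)$ pairs with $j-i>M$ among the observations that enter $\mathbf Y$. Put $\xi_u=X_i^TX_j/s$. Then
$$
Y_k=\sum_uc_{ku}\xi_u^2,\qquad\sum_uc_{ku}=0,\qquad|c_{ku}|\lesssim H^{-1}\log H,
$$
where $c_{ku}$ is $2s^2/(H^2\sigma)$ times the weight of $u$ in the corresponding window.

Write $\xi_u=Z^TP_uZ$, where $P_u$ is the symmetric part of $\Gamma_i^T\Gamma_j/s$. Then $\mathrm{tr}P_u=0$, $\|P_u\|\le\varepsilon$ and $\|P_u\|_F\le1$. Let $\gamma$ be a centered Gaussian vector with covariance
$$
R_{uu'}=2\,\mathrm{tr}(P_uP_{u'})=s^{-2}\,\mathrm{tr}\{C(i-i')C(j'-j)\},\qquad u'=(i',j'). \tag{6.8}
$$
The other pairing vanishes, because $|i-j'|\le M$ and $|j-i'|\le M$ cannot both hold. The matrix $R$ has unit diagonal and at most $(2M+1)^2$ nonzero entries in each row, so $\|R\|\lesssim1$. We claim that $Q_k=\sum_uc_{ku}\gamma_u^2$ satisfies
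$$
\mathrm Ef_b(\mathbf Y)=\mathrm Ef_b(Q)+o(\theta). \tag{6.9}
$$

Let $\ell=He^{a^2/8}$ and $\psi(x)=\ell^2\psi_0(x/\ell)$, where $\psi_0$ is a fixed smooth, compactly supported function equal to $x^2$ on $[-1,1]$. Set
$$
F(x)=f_b\Big(\big(\textstyle\sum_uc_{ku}\psi(x_u)\big)_{k=1}^N\Big).
$$
By (6.1), some coordinate of $\xi$ or $\gamma$ exceeds $\ell$ in modulus with probability $O(d\ell^{-4})=o(\theta)$. It is thus enough to compare $\mathrm EF(\xi)$ and $\mathrm EF(\gamma)$. The first three derivatives of $\psi$ are $O(\ell)$. By (6.4), every partial derivative of $F$ of order at most three is $O(\Lambda^3)$, where $\Lambda=ae^{a^2/8}\log^3H$.

Replace the non-normal coordinates $z_m$ of $Z$, one at a time, by independent standard normal variables. Let $e_m$ be the $m$th unit vector. By Darmois–Skitovich, a non-normal $z_m$ cannot enter both $X_i$ and $X_j$, so $(P_u)_{mm}=0$ for all $u$. Hence $\xi=\xi^0+z_mv$, where $(\xi^0,v)$ is independent of $z_m$ and $\mathrm E|v_u|^3\lesssim|P_ue_m|^3$.

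In Taylor's formula, the terms of order at most two have the same mean before and after the replacement. The total change in $\mathrm EF(\xi)$ is therefore
$$
\lesssim\Lambda^3d^2\sum_u\sum_m|P_ue_m|^3\le\Lambda^3d^2\sum_u\|P_u\|\,\|P_u\|_F^2\le\Lambda^3d^3\varepsilon .
$$
Once $Z$ is normal, $2Z^TP_uP_{u'}Z$ has mean $R_{uu'}$ and standard deviation $O(\varepsilon)$. By (6.7), replacing $\xi$ by $\gamma$ costs a further $O(\Lambda^3d^2\varepsilon)$. Under (C3),
$$
\Lambda^3d^3\varepsilon\lesssim a^3e^{-5a^2/8}H^{-1}\log^9H=o(\theta),
$$
which proves (6.9).

*Step 3: comparison in relative error.* Write $\gamma=R^{1/2}G$ and $B_k=R^{1/2}\mathrm{diag}(c_{k\cdot})R^{1/2}$. Then $Q_k=G^TB_kG$, with
$$
\mathrm{tr}B_k=0,\qquad\|B_k\|\lesssim H^{-1}\log H,\qquad\|B_k\|_F\lesssim\log H .
$$
By (6.8), Lemma 2 and (6.3),
$$
2\,\mathrm{tr}(B_kB_l)=2\sum_{u,u'}c_{ku}c_{lu'}R_{uu'}^2=\rho\{(k-l)/H^2\}+O(\delta).
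$$
Let $\Delta=\max_{k,l}|2G^TB_kB_lG-\rho\{(k-l)/H^2\}|$. We have $\|B_kB_l\|_F\lesssim H^{-1}\log^2H$ and $\|B_kB_l\|\lesssim H^{-2}\log^2H$. For a suitable constant $c_1$, Hanson–Wright gives
$$
\mathrm P(\Delta>c_1\delta)\le2N^2e^{-cH^{2/3}}.
$$
Also $\mathrm E\Delta^2\lesssim N^2$, and $a^2=O(H^{2r})$ with $2r<2/3$. Cauchy–Schwarz therefore gives $\lambda^2\mathrm E(\Delta;\Delta>c_1\delta)=o(\theta)$.

Apply (6.7) with $F=f_b$ and $\zeta=\mathbf V$. By (6.4), the function $\mu(t)=\mathrm Ef_b(Q^t)$ satisfies
$$
|\mu'(t)|\lesssim\lambda^2\,\mathrm E\{\Delta f_b(Q^t)\}\lesssim\lambda^2\delta\,\mu(t)+o(\theta)
$$
uniformly in $t\in(0,1)$. Since $\lambda^2\delta=a^2H^{-2/3}\log^6H\to0$, Gronwall's inequality yields $\mu(1)=\{1+o(1)\}\mu(0)+o(\theta)$. Together with (6.9), this proves (6.6). ∎

It remains to control the estimated variance.

**Lemma 5.** *We have $\mathrm E(\hat\nu_h-\nu_h)^2\lesssim s^4(n_0^{-2}+\varepsilon^2n_0^{-1})$.*

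*Proof.* The estimator averages $\asymp n_0^2$ terms $U_{ij}$. Each has mean $\nu_h$ and, by (6.1), second moment $O(s^4)$. To bound $\mathrm{Cov}(U_{ij},U_{i'j'})$, link any two of the four indices that lie within $3M$ of each other. Different connected components involve independent observations.

If no link joins $\{i,j\}$ to $\{i',j'\}$, the covariance is zero. There are $O(n_0^2)$ quadruples with at most two components, and each contributes $O(s^4)$.

In the remaining $O(n_0^3)$ quadruples, each of the two terms has an isolated index. Integrating it out leaves $X_{i+h_1}^TC(h_2)X_i$ or an analogous form in the other index. This is a quadratic form in $Z$ whose matrix has Frobenius norm at most $\|\Sigma\|s=\varepsilon s^2$. The covariance is then $O(\varepsilon^2s^4)$. ∎

*Completion of the proof.* Let $b$ be admissible and $L=KH$. By Lemma 4, Lemma 1 applies with $q_\pm\sim2\kappa K\theta\to0$. For large $H$ we have $D\le L$, so $\mathrm P\{T^\circ(b)\le D\}\le q_+\to0$. Hence
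$$
1-o_P(1)\le\frac{2\kappa\theta}H\,\mathrm E\{T^\circ(b)\mid\mathcal F\}\le1+\frac1K+o(1).
$$
As $K$ is arbitrary, the middle term tends to $1$ in probability. It is bounded, so its mean also tends to $1$. This proves the assertion about $T^\circ(b)$.

By Lemma 5, (6.3), $n_0\ge H$ and $\varepsilon\le1/H$, we have $\hat\sigma/\sigma=1+O_P(1/H)$. Therefore the $\mathcal F$-measurable event
$$
\Omega_0=\{|a\hat\sigma/\sigma-a|\le H^{-1/2}\}
$$
has probability tending to one. On $\Omega_0$,
$$
T^\circ(a-H^{-1/2})\le T\le T^\circ(a+H^{-1/2}),
$$
and both thresholds are admissible. This gives the first expression for $\mathrm E(T\mid\mathcal F)$. Proposition 1 gives the second. ∎

### 6.3 Proof of Theorem 2

Constants in this proof may depend on $p$, $a$, $H$ and $n_0$. Let $S=(X_1^TX_2)^2$ and $\bar F(x)=\mathrm P(S>x)$.

The estimator $\hat\sigma$ is at least a positive multiple of $S$. Also, $|J_n|$ is at most a multiple of the largest $(X_i^TX_j)^2$, $i\ne j$, in its window. An alarm therefore requires one of these squares to exceed $cS$, for some fixed $c\in(0,1)$.

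Since $n_0>H$, no monitored window contains $X_1$ or $X_2$. A union bound gives $\mathrm P(T\le t\mid S)\le tH^2\bar F(cS)$. Taking $t=\lfloor1/\{2H^2\bar F(cS)\}\rfloor$ yields
$$
\mathrm E(T\mid S)\ge\frac1{4H^2\bar F(cS)}.
$$
If $\mathrm E(T)$ were finite, we would have
$$
\frac{\bar F(x)}{\bar F(cx)}\le\mathrm E\Big\{\frac1{\bar F(cS)};\,S>x\Big\}\to0\qquad(x\to\infty).
$$
Then $\bar F(c^{-k})$ would decay faster than every geometric sequence, and $S$ would have moments of all orders. But $X_1^TX_2$ is a sum of independent products of $t_5$ variables, so its fifth absolute moment is infinite. Hence $\mathrm E(T)=\infty$.

In the setting of Remark 3.2, each squared inner product grows by a factor of at most $16$, which only changes $c$. ∎

### 6.4 Proof of Proposition 2

(a) Here $\hat\sigma\lesssim p^2$ for every training sample. Fix two orthogonal sign vectors. Consider a window whose first half repeats one of them and whose second half repeats the other. Since the weights sum to zero, (6.2) gives
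$$
J_n=-\frac{2p^2}{H^2}\sum_{i\le H/2<j}W(i,j)\sim-2Hp^2\int_0^{1/2}\!\!\int_{1/2}^1w\,dy\,dx=\Big(\log2-\frac12\Big)Hp^2 .
$$
This exceeds $a\hat\sigma$ for large $H$. Disjoint windows show this pattern independently with probability $2^{-pH}$, so $\mathrm E(T\mid\mathcal F)\le H2^{pH}$. Hence
$$
\mathrm E(T)\le\mathrm E\{T^\circ(a+H^{-1/2})\}+H2^{pH}\,\mathrm P(\Omega_0^c).
$$
By Lemma 5, the last term is at most $1$ when $n_0$ is large enough in terms of $p$, $H$ and $a$. Theorem 1 now gives the required upper bound. The lower bound follows from Theorem 1 and Fatou's lemma.

(b) Here $\sigma\asymp p$. As a function of the first coordinate $x$ of $X_n$, the statistic $J_n$ is a quadratic polynomial. Its leading coefficient
$$
\alpha_n=2H^{-2}\sum_{i<H}W(i,H)X_{n-H+i,1}^2
$$
is $\mathcal F_{n-1}$-measurable. By (6.2), $\sum_iW(i,H)^2\sim H^3$ and $\max_i|W(i,H)|\lesssim H\log H$. Lindeberg's theorem shows that $\sqrt H(\alpha_n-\mathrm E\alpha_n)$ has a nondegenerate normal limit. Thus $\mathrm P(|\alpha_n|\ge cH^{-1/2})\ge1/2$ for small $c$ and large $H$.

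On this event, the set of $x$ with $|J_n|\le a\sigma$ has length at most $2(2a\sigma/|\alpha_n|)^{1/2}\le y$, for a deterministic $y\asymp(ap\sqrt H)^{1/2}$. The density of $x$ on $[-y,y]$ is at least a multiple of $y^{-6}$. So, on the same event,
$$
\mathrm P(|J_n|>a\sigma\mid\mathcal F_{n-1})\ge\pi_0,\qquad\text{where }\pi_0\asymp y^{-5}.
$$
Let $q=\mathrm P\{T^\circ(a)\le H\}$. Summing $\mathrm P\{T^\circ(a)=k\}\ge\pi_0(1/2-q)$ over $k\le H$ gives $1/q\le2+2/(\pi_0H)$. By stationarity and Lemma 1 with $L=D=H$,
$$
\mathrm E\{T^\circ(a)\}\le4H+4/\pi_0\lesssim(ap)^{5/2}H^{5/4}.
$$
Finally, $p\le e^{a^2/7}$ and eventually $H\le e^{a^2/2}$. Proposition 1 gives
$$
\frac{\mathrm E\{T^\circ(a)\}}{\mathcal A(H,a)}\lesssim a^{7/2}p^{5/2}H^{1/4}e^{-a^2/2}\le a^{7/2}e^{-a^2/56}\to0.\qquad∎
$$
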